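\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{Fullerenes of least hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every fullerene is realized by a unique compact right-angled polyhedron in hyperbolic $3$-space. For every sufficiently large even $N$, we determine the fullerene of least volume with $N$ vertices. It is unique, and it is a nanotube of type $(5,0)$, $(3,3)$, $(4,2)$ or $(5,1)$, according to the residue of $N$ modulo $60$. This confirms, for all but finitely many $N$, the conjecture of Egorov and Vesnin that the minimizers are nanotubes.
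\end{abstract}

\maketitle

\section{Introduction}

This paper concerns an extremal problem for the volumes of right-angled hyperbolic polyhedra. A \emph{fullerene} is a simple $3$-polytope whose faces are pentagons and hexagons. If it has $N$ vertices, then it has $F=N/2+2$ faces, twelve of which are pentagons. By the theorem of Pogorelov \cite{Pog} and Andreev \cite{And1}, it has a compact right-angled realization in $\mathbb H^3$, unique up to isometry. Its volume is therefore a combinatorial invariant. Egorov and Vesnin \cite{EV1} computed this invariant for the fullerenes with at most $64$ vertices. They observed a correlation with the Wiener index, and conjectured that the minimizers for given $N$ are thin nanotubes, of the kind that Dobrynin and Vesnin \cite{DV} had found in their study of that index.

Several general volume comparisons apply to these polyhedra. Inoue \cite{Ino} used the inequality of Agol, Storm and Thurston \cite{AST}, which rests on Ricci flow, to show that decomposing a right-angled polyhedron does not increase total volume. He deduced that the dodecahedron is the smallest compact example. Atkinson \cite{Atk} proved linear bounds in the number of vertices, of the form $0.114\,(N-8)<\vol(P)<0.635\,(N-10)$. More recently, Egorov and Vesnin \cite{EV2} studied the set of all ratios $\vol(P)/N$. These estimates are too coarse to identify the minimizing fullerenes. As we shall see, the volumes of two of the competing families differ by less than two percent.

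Our approach starts from the variational theory of circle patterns, due to Thurston \cite{Thu} and Colin de Verdi\`ere \cite{CdV}; see also \cite{BS}. It expresses the volume as the minimum of a convex function of the heights of the faces above a fixed pentagon. We estimate this function one level set at a time. The contribution of a level set is controlled by the length of its boundary, so a fullerene of small volume must contain a short separating cycle. Such cycles were classified by Kardo\v s and \v Skrekovski \cite{KS}, and they occur only in a few families of nanotubes.

\subsection{Main results}
The statement uses the following definition. Let $e_1,e_2$ be unit vectors at an angle $\pi/3$. Let $C(m,n)$ be the triangulated cylinder obtained from the triangular lattice $\mathbb Ze_1+\mathbb Ze_2$ by dividing by $me_1+ne_2$.

\begin{Def}
A fullerene is a \emph{nanotube of type $(m,n)$} if its dual triangulation contains a cycle with two properties. The cycle has six pentagons on each side. It also has a neighborhood isomorphic to that of a cycle in $C(m,n)$ made of $m$ steps $e_1$ and $n$ steps $e_2$. We do not distinguish between mirror images.
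\end{Def}

\begin{Th}\label{thm_main}
There is $N_0$ such that, for every even $N\geq N_0$, exactly one fullerene with $N$ vertices has least hyperbolic volume. It is the unique nanotube with $N$ vertices whose type is given by the first applicable row of the following table.
\[
\begin{array}{l|c|c}
\text{\rm condition} & \text{\rm type} & \lambda\\ \hline
N\equiv 0 \pmod{10} & (5,0) & \approx 0.431\\
N\equiv 2 \pmod{6} & (3,3) & \approx 0.451\\
N\equiv 0 \pmod{4} & (4,2) & \approx 0.458\\
\text{\rm otherwise} & (5,1) & \approx 0.477
\end{array}
\]
Its volume is $\lambda N+O(1)$. In the first row, $\lambda$ is one tenth of the volume of the right-angled dodecahedron. In the other rows, $\lambda=\sigma(m,n)/2$, with $\sigma(m,n)$ defined in \eqref{eq_sigma}.
\end{Th}

The constant $N_0$ is effective, but we have not computed it. Thus finitely many values of $N$ are covered neither by Theorem~\ref{thm_main} nor by the computations of \cite{EV1}. We prove nothing about the Wiener index.

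\subsection{Organization}
Section~\ref{sec_background} collects the combinatorial facts about fullerenes and describes those with a short separating cycle. In Section~\ref{sec_var}, we derive the variational estimates for the volume. Theorem~\ref{thm_main} is proved in Section~\ref{sec_comparison}, and two consequences are recorded in Section~\ref{sec_app}. All constants $C$ and all terms $O(1)$ are independent of the fullerene.

\section{Background on fullerenes}\label{sec_background}

In this section, we set up the combinatorial tools used in the proof of Theorem~\ref{thm_main}.

\subsection{Discs in the dual triangulation}
Let $K$ be the triangulation of $S^2$ dual to a fullerene $P$. Its $F$ vertices are the faces of $P$. We call them pentagons or hexagons according to their degree $d(v)$, and we measure distances in the graph of $K$. We use two known facts; see \cite{KS,KM,BE}.

\begin{enumerate}
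\item[(F1)] A cycle of length at most $4$ in $K$ has no vertices on one of its sides.
\item[(F2)] If a $5$-cycle has at least two vertices on each side, then $P$ is a nanotube of type $(5,0)$. These exist exactly for $N=10k$ with $k\geq3$. For each such $N$ there is one, obtained by stacking $k-1$ dodecahedra along opposite faces.
\end{enumerate}
Successive reflections realize this stack geometrically. Since the right-angled dodecahedron has volume $4.3062\ldots$, a nanotube of type $(5,0)$ satisfies
\begin{equation}\label{eq_50}
\vol(P)=\sigma(5,0)(F-7),\qquad \sigma(5,0)=0.8612\ldots
\end{equation}

For a set $U$ of vertices, let $K[U]$ be the induced subcomplex and $\chi(U)$ its Euler characteristic. Let $p(U)$ be the number of pentagons in $U$, and $t_j(U)$ the number of triangles of $K$ with exactly $j$ vertices in $U$. Put
\[
s(U)=\sum_{v\in U}(d(v)-4)-t_3(U).
\]
We have $\sum_{v\in U}d(v)=3t_3+2t_2+t_1$, and $K[U]$ has $(3t_3+t_2)/2$ edges. Therefore
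\begin{equation}\label{eq_euler}
s(U)=t_1(U)-4\chi(U),\qquad t_2(U)=t_1(U)-6\chi(U)+p(U).
\end{equation}

We call $U$ a \emph{disc} if $K[U]$ and $K[U^c]$ are nonempty and connected. In that case $\chi(U)=1$, and $U^c$ is a disc with $t_1(U^c)=t_2(U)$. The $t_1+t_2$ triangles that meet both $U$ and $U^c$ are said to \emph{cross} $U$. They form a cyclic chain, in which consecutive triangles share an edge.

In the triangles with exactly one vertex in $U$, the edges opposite to that vertex form a closed walk of length $t_1(U)$. We call it the \emph{rim} of $U$. Any vertex outside $U$ and off the rim is separated from $U$ by a cycle contained in the rim.

\begin{Lemma}\label{lem_depth}
Let $U$ be a disc with $p(U)\leq5$. Then every vertex of $U$ is within distance $t_1(U)$ of $U^c$. In particular, $|U|$ is bounded in terms of $t_1(U)$.
\end{Lemma}

\begin{proof}
By \eqref{eq_euler}, $0\leq t_2(U)<t_1(U)$. We argue by induction on $t_1(U)$. Let $S$ be the set of vertices of $U$ adjacent to $U^c$. For $v\in U\setminus S$, let $U'$ be the component of $K[U\setminus S]$ containing $v$. It is a disc whose rim lies in $S$.

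This rim cannot visit a vertex $z$ twice. Otherwise a cycle through $z$ and $U'$ would separate two vertices of $S$, although both are adjacent to the connected set $U^c$. Hence $t_1(U')\leq|S|$.

Each vertex of $S$ lies in at least two triangles with exactly two vertices in $U$. So $|S|\leq t_2(U)<t_1(U)$. The induction hypothesis for $U'$ now gives the claim for $v$.
\end{proof}

\subsection{Fullerenes with a waist}
A \emph{waist} is a cycle of length at most $6$ in $K$ that passes only through hexagons and has six pentagons on each side.

\begin{Lemma}\label{lem_waist}
Let $U$ be a disc with $p(U)=6$ and $t_1(U)\leq6$. If its rim consists of hexagons, then the rim is a waist.
\end{Lemma}

\begin{proof}
Each pentagon outside $U$ is separated from $U$ by a cycle in the rim. By (F1), this cycle has length at least $5$. A closed walk of length at most $6$ that contains such a cycle is equal to it.
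\end{proof}

The next result is essentially contained in the classification of cyclic $6$-edge-cuts in \cite{KS}. We include a proof because we need the uniqueness and the congruences.

\begin{Prop}\label{prop_tubes}
For large $F$, the following statements hold.
\begin{enumerate}
\item A fullerene with a waist is a nanotube of type $(5,0)$, $(3,3)$, $(4,2)$, $(5,1)$ or $(6,0)$. Its dual consists of a segment of $C(m,n)$ and two caps with $O(1)$ vertices.
\item There is at most one nanotube with $F$ faces of each of the types $(3,3)$, $(4,2)$ and $(5,1)$. It exists if and only if $F$ is divisible by $\gcd(m,n)$.
\end{enumerate}
\end{Prop}

\begin{proof}
By (F2), we may assume that every $5$-cycle has at most one vertex on some side. Then a waist has length $6$ and no chord, and each of its sides is a disc with $t_1=6$.

Fix a waist. On one side of it, choose a disc $U$ that is minimal subject to $p(U)=6$ and $t_1(U)\leq6$. Its rim is a waist by Lemma~\ref{lem_waist}, so $t_1(U)=t_2(U)=6$.

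The rim $\delta$ of $U^c$ is a closed walk of length $6$ in $U$, and we claim that it is a cycle. Otherwise it would have at most five vertices and contain only cycles of length at most $4$. By (F1), $U$ would have no other vertices, contradicting $p(U)=6$. Thus $K[U]$ is a triangulated hexagon with boundary $\delta$.

For $v\in\delta$, let $o(v)$ be the number of neighbors of $v$ outside $U$. Then $\sum_{v\in\delta}(o(v)-1)=6$, and $U\setminus\{v\}$ is a disc with $t_1=9-o(v)$. By minimality, $o(v)\leq2$ for every hexagon on $\delta$.

Suppose that $o(v)=2$ for all $v\in\delta$. Then each vertex of the rim of $U$ has two neighbors on each side, as does a straight cycle in $C(6,0)$. The cycle $\delta$ contains a pentagon $v$, since otherwise it would be a waist bounding a smaller disc. Lemma~\ref{lem_depth}, applied to $U\setminus\{v\}$, gives $|U|=O(1)$.

In the remaining case, some pentagon $e\in\delta$ has $o(e)=3$. Its two neighbors in $U$ are adjacent, so removing $e$ from $\delta$ leaves a $5$-cycle. This cycle has at most one vertex inside.

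If it has none, then $K[U]$ is a hexagon triangulated by diagonals, and all six vertices are pentagons. The fan is excluded because $o\geq1$. This leaves the zigzag and the triangulation with a central triangle.

If it has one vertex inside, that vertex is a pentagon and $|U|=7$. The only hexagon in $U$ has $o\leq 2$, so it is a neighbor of $e$.

The three possibilities are listed below. The middle column records the number of neighbors in $U$ of the successive vertices of the rim. This sequence determines the turns of the rim, and hence its type.
\[
\begin{array}{l|c|c}
K[U] & \text{rim} & (m,n)\\ \hline
\text{hexagon with a central triangle} & 1,3,1,3,1,3 & (3,3)\\
\text{hexagon with a zigzag} & 1,3,2,1,3,2 & (4,2)\\
\text{five-spoked wheel with one ear} & 1,3,2,2,2,2 & (5,1)
\end{array}
\]

Now add the rim to $U$, and repeat as long as the new rim consists of hexagons. Each such rim is a waist. The strip of twelve triangles between two successive rims is determined by the degrees. It is the strip in $C(m,n)$ between a cycle and its translate by $e_1-e_2$.

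When a rim first contains a pentagon $v$, the remaining disc has $O(1)$ vertices. Indeed, that rim is a $6$-cycle by the argument used for $\delta$, and Lemma~\ref{lem_depth} applies to the remaining disc with $v$ removed. We can carry out the same construction from the other side of the original waist. For large $F$, the two cylinders overlap in a long segment, so they have the same type. This type is also that of the original waist, as it is determined by the translational holonomy of the flat annulus between the two caps. This proves (1).

For the three types in (2), the cap is unique. Thus $K$ is obtained by gluing two copies of a fixed half-infinite tube along a segment of $C(m,n)$. Two gluings differ by an automorphism of $C(m,n)$ that preserves its ends. Such an automorphism is a translation, possibly composed with a reflection if $m=n$.

The translation group is $\mathbb Z\times\mathbb Z/g$, where $g=\gcd(m,n)$. The cap has a rotational symmetry of order $g$, and it has a mirror symmetry if $m=n$. Hence the gluing is determined by one integer, and increasing that integer by one adds $g$ vertices. For the types $(3,3)$ and $(4,2)$, gluing two caps along a common rim gives $F=18$, which is divisible by $g$. For the type $(5,1)$, we have $g=1$.
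\end{proof}

\section{Variational estimates for the volume}\label{sec_var}

In this section, we compare the volume with an explicit convex function. The argument follows the circle pattern method of \cite{Thu,CdV}.

\subsection{The Euclidean potential}
For $0\leq\phi\leq\pi/2$, and for a probability vector $x=(x_1,x_2,x_3)$, set
\[
J(\phi)=\frac14\int_0^\phi\log\cot u\,du,\qquad V(x)=\sum_{i=1}^3J\Big(\frac{\pi x_i}2\Big).
\]
The function $J$ is nonnegative and strictly concave, with $J(\pi/2-\phi)=J(\phi)$. The numerical values below can be checked from the expansion
\[
J(\phi)=\frac\phi4\Big(1-\log\phi-\frac{\phi^2}9-\frac{7\phi^4}{450}-\cdots\Big).
\]
For $h\in\mathbb R^3$, define the convex function
\begin{equation}\label{eq_psi}
\Psi(h)=\max_x\Big(V(x)-\frac\pi4\,x\cdot h\Big).
\end{equation}
At the maximum, $\tan(\pi x_i/2)$ is proportional to $e^{-2h_i}$. Writing $r_i=e^{-h_i}$, we obtain
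\begin{equation}\label{eq_x}
\tan\frac{\pi x_i}2=\frac{r_i^2}{\sqrt{r_1^2r_2^2+r_1^2r_3^2+r_2^2r_3^2}},\qquad \nabla\Psi=-\frac\pi4\,x.
\end{equation}
Thus $\frac\pi2(1-x_i)$ are the angles of the Euclidean triangle with sides $(r_i^2+r_j^2)^{1/2}$. It also follows that $\Psi$ is strictly convex in each variable separately. Finally,
\begin{equation}\label{eq_psi_basic}
\Psi\big(h+(c,c,c)\big)=\Psi(h)-\frac{\pi c}4,\qquad \Psi(h)\geq-\frac\pi4\min_ih_i.
\end{equation}

\subsection{Decomposition over a pentagon}
Fix a pentagon $f$ of $P$. Let $W$ be the set of faces that are neither equal nor adjacent to $f$. Then $t_1(W)=5$ and $\chi(W)=1$, so $s(W)=1$. For $h:W\to(0,\infty)$, define
\[
\cF(h)=\sum_{t\subset W}\Psi(h|_t)+\frac\pi4\sum_{v\in W}(d(v)-4)\,h(v),
\]
where $t$ ranges over the triangles of $K[W]$. With $B_\tau=\{v\in W:h(v)>\tau\}$, this can be rewritten as
\begin{equation}\label{eq_layers}
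\cF(h)=\sum_{t\subset W}\Psi\big(h|_t-\min_th\big)+\frac\pi4\int_0^\infty s(B_\tau)\,d\tau.
\end{equation}

\begin{Prop}\label{prop_var}
The volume of $P$ satisfies the following estimates.
\begin{enumerate}
\item There is $h:W\to(0,\infty)$ with $\vol(P)\geq\cF(h)$.
\item For every $h:W\to[1,\infty)$, we have $\vol(P)\leq\cF(h)+C\sum_{t\subset W}e^{-2\min_th}$.
\end{enumerate}
\end{Prop}

\begin{proof}
\emph{Step 1: a model piece.} We work in the hyperboloid model. Given $h\in(0,\infty)^3$, choose unit spacelike vectors $\nu,u_1,u_2,u_3$ such that the $u_i$ are orthonormal and $\langle\nu,u_i\rangle=-\cosh h_i$. The vectors $q_i=\nu+u_i/\cosh h_i$ are timelike and orthogonal to $\nu$. We may take them to be future-directed. They satisfy
\begin{equation}\label{eq_q}
-\langle q_i,q_j\rangle=1-\frac{\langle u_i,u_j\rangle}{\cosh h_i\cosh h_j}.
\end{equation}
They span a triangle $\Delta(h)$ in the plane $\Pi=\nu^\perp$, whose sides are given by $\cosh l_{ij}=\coth h_i\coth h_j$. Let $\theta_i$ be its angles and $A(h)$ its area.

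The point at height $z$ over $y\in\Pi$ is $(\cosh z)y-(\sinh z)\nu$. It lies in the half-space $\langle\cdot,u_i\rangle\leq0$ exactly when $\tanh z\leq-\langle y,q_i\rangle$. For $y=\sum_j\alpha_jq_j\in\Delta(h)$, we have
\begin{equation}\label{eq_height}
-\langle y,q_i\rangle=\sum_j\alpha_j-\frac{\alpha_i}{\cosh^2h_i}.
\end{equation}
Let $Q(h)$ be the region over $\Delta(h)$ that lies below all three planes $u_i^\perp$. By \eqref{eq_height}, it is a compact polyhedron with a triangular base, three vertical sides and three quadrilateral top faces. Its vertical edges have lengths $h_i$ and dihedral angles $\theta_i$. All its other dihedral angles are right.

The Schl\"afli formula gives $d\vol Q=-\frac12\sum h_i\,d\theta_i$. Hence the function
\[
\Phi(h)=\vol Q(h)+\frac12\sum_i\theta_ih_i
\]
satisfies $\partial\Phi/\partial h_i=\theta_i/2$.

The triangle $\Delta(h)$ joins the centers of three mutually orthogonal circles with radii $\rho_i$, where $\cosh\rho_i=\coth h_i$. By \cite[Lemma 13.7.3]{Thu}, shrinking one circle decreases the area and decreases the angles at the other two centers. So the Hessian of $\Phi$ has nonpositive off-diagonal entries and nonnegative row sums. Therefore $\Phi$ is convex.

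\emph{Step 2: the Euclidean limit.} Write $h+\tau$ for $h+(\tau,\tau,\tau)$. Then
\[
\frac{d}{d\tau}\Big(\Phi(h+\tau)-\frac{\pi\tau}2\Big)=-\frac12A(h+\tau),
\]
and $A(h)\leq Ce^{-2\min h}$ when $\min h\geq1$. Thus $\Phi(h+\tau)-\pi\tau/2$ decreases to a limit $\Phi_\infty(h)$.

The angles of $\Delta(h+\tau)$ converge, locally uniformly in $h$, to those of the Euclidean triangle described after \eqref{eq_x}. So $\Phi_\infty$ has the same gradient as $\frac\pi4\sum h_i+\Psi(h)$.

To compare the constants, divide $Q(\tau,\tau,\tau)$ by its symmetry planes. We obtain six truncated orthoschemes, whose essential angles tend to $\pi/6,\pi/3,\pi/4$. By the volume formula of \cite{Kel}, their volumes tend to $5v_3/48$, where $v_3$ is the volume of the regular ideal tetrahedron. Hence $\Phi_\infty(0)=5v_3/8=3J(\pi/6)=\Psi(0)$. We conclude that
\begin{equation}\label{eq_error}
\Phi(h)-\frac\pi4\sum_ih_i-\Psi(h)=\frac12\int_0^\infty A(h+\tau)\,d\tau.
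\end{equation}
The right side is nonnegative, and it is at most $Ce^{-2\min h}$ when $\min h\geq1$.

\emph{Step 3: the decomposition of $P$.} Let $\nu$ be the outward unit normal of $f$, and let $u_v$ be that of a face $v$. In a compact acute-angled polyhedron, nonadjacent faces lie in ultraparallel planes \cite{And2}. For $v\in W$, let $h^*(v)>0$ be the distance between the planes of $v$ and $f$, and define $q_v$ as in Step 1.

The five faces adjacent to $f$ are vertical, so $P$ lies over $f$. For each such face $w$, the product $\langle q_v,u_w\rangle$ is nonpositive, and it vanishes exactly when $v$ is adjacent to $w$. By (F1), $v$ is adjacent to at most two of these faces, and if there are two, they are consecutive. Thus $q_v$ represents an interior point of $f$, a point on a side, or a corner. In these three cases, the number of triangles at $v$ outside $K[W]$ is $0$, $2$ or $3$ respectively. If $k_v$ denotes the number of triangles of $K[W]$ at $v$, the angle of $f$ at this point is therefore
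\[
\Theta_v=\frac\pi2\big(4-d(v)+k_v\big).
\]

For a triangle $t\subset W$, the vectors $q_i$ with $i\in t$ span a triangle $\Delta_t\subset f$ congruent to $\Delta(h^*|_t)$. If $y=\sum_{i\in t}\alpha_iq_i\in\Delta_t$ and $v\in W\setminus t$, then \eqref{eq_q} gives $-\langle y,q_v\rangle\geq\sum\alpha_i$. Compare this with \eqref{eq_height}. Over the interior of $\Delta_t$, the three smallest values of $-\langle y,q_v\rangle$ occur exactly at the vertices of $t$. So the triangles $\Delta_t$ have disjoint interiors, and the part of $P$ over $\Delta_t$ is $Q(h^*|_t)$.

In particular, the angles at $q_v$ add up to at most $\Theta_v$. The total area of the triangles is then at least
\[
\pi t_3(W)-\sum_{v\in W}\Theta_v=\frac\pi2\,s(W)=\frac\pi2,
\]
which is the area of $f$. Hence they tile $f$, and the angle sum at $q_v$ equals $\Theta_v$.

It follows that $h^*$ is a critical point of the convex function
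\[
h\longmapsto\sum_{t\subset W}\Phi(h|_t)-\frac12\sum_{v\in W}\Theta_vh(v),
\]
and that the critical value is $\vol(P)$. This function equals $\cF(h)$ plus the sum, over $t$, of the terms \eqref{eq_error}. Evaluating it at $h^*$ gives (1). Since $h^*$ minimizes it, we also obtain (2).
\end{proof}

\section{Volume comparison}\label{sec_comparison}

We now prove Theorem~\ref{thm_main}. We first reduce lower bounds for the volume to an inequality for discs. We then apply this reduction to fullerenes without a waist, and to nanotubes.

\subsection{Reduction to discs}
Let $h$ be given by Proposition~\ref{prop_var}(1), extended by zero outside $W$. Call a disc $U$ a \emph{level disc} if there is $\tau>0$ such that $t\cap U=t\cap B_\tau$ for every triangle $t$ crossing $U$.

Suppose that $\cG$ is a set of triangles of $K[W]$, and that each $t\in\cG$ carries a probability vector $x^t$ on its vertices. For a set $U$ of vertices, put
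\[
\mu(U)=\sum_{t\in\cG,\ t\not\subset U}\ \sum_{v\in t\cap U}x^t_v.
\]

\begin{Lemma}\label{lem_discs}
Assume that every level disc $U$ satisfies
\begin{equation}\label{eq_hall}
\mu(U)\leq s(U)\quad\text{if }U\subset W,\qquad \mu(U)\leq s(U)+8\quad\text{if }f\in U.
\end{equation}
Then $\vol(P)\geq\sum_{t\in\cG}V(x^t)$.
\end{Lemma}

\begin{proof}
In \eqref{eq_layers}, use the lower bound from \eqref{eq_psi} with $x=x^t$ for $t\in\cG$. Use \eqref{eq_psi_basic} for the other triangles. This gives
\[
\vol(P)\geq\sum_{t\in\cG}V(x^t)+\frac\pi4\int_0^\infty\big(s(B_\tau)-\mu(B_\tau)\big)\,d\tau.
\]
Both $s$ and $\mu$ are additive over the components of $K[B_\tau]$. So it suffices to show that $\mu(B)\leq s(B)$ for each component $B$.

Let $A_0,\dots,A_q$ be the components of $K[B^c]$, where $A_0$ contains $f$ and its neighbors. Each $U_i=A_i^c$ is a level disc. We have $U_0\subset W$, and $f\in U_i$ for $i\geq1$. Every triangle that meets both $B$ and $B^c$ crosses exactly one $U_i$. Since $\chi(B)=1-q$, equation \eqref{eq_euler} yields
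\[
\mu(B)=\sum_i\mu(U_i)\leq\sum_is(U_i)+8q=t_1(B)-4+4q=s(B).\qedhere
\]
\end{proof}

A disc $U\subset W$ is separated from $f$ by a cycle in its rim. So $t_1(U)\geq5$ and $s(U)\geq1$ by (F1). Every disc has $s(U)\geq-4$. Consequently, \eqref{eq_hall} is automatic if no triangle of $\cG$ crosses $U$.

\subsection{Fullerenes without a waist}

\begin{Prop}\label{prop_wide}
If $P$ has no waist, then $\vol(P)\geq F-C$.
\end{Prop}

\begin{proof}
Let $\cG$ consist of the triangles at distance greater than $50$ from every pentagon. There are $2F-O(1)$ of them. Order the vertices of each $t\in\cG$ by increasing $h$, breaking ties arbitrarily, and put
\[
x^t=\Big(\frac9{14},\frac4{14},\frac1{14}\Big),\qquad V(x^t)=0.505\ldots>\frac12.
\]
It remains to verify \eqref{eq_hall}. For a level disc $U$, write $t_j=t_j(U)$ and $p=p(U)$. By \eqref{eq_euler},
\[
\mu(U)\leq\frac{t_1+5t_2}{14}=\frac{6t_1+5p-30}{14},\qquad s(U)=t_1-4.
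\]
As $p\leq12$, the inequality $\mu(U)\leq s(U)+8$ always holds.

Suppose that $U\subset W$ and $\mu(U)>s(U)$. Then $8t_1<26+5p$. Since $t_1\geq5$ and $p\leq11$, we get $p\geq3$, $t_1\leq10$ and $t_2\leq15$. The chain of triangles crossing $U$ thus has at most $25$ members, and one of them belongs to $\cG$. So every vertex of the chain is at distance greater than $25$ from all pentagons.

If $p\neq6$, then one of the discs $U$ and $U^c$ contains between one and five pentagons. By Lemma~\ref{lem_depth}, these lie within distance $15$ of the chain, a contradiction. If $p=6$, then $t_1\leq6$, and the rim of $U$ is a waist by Lemma~\ref{lem_waist}. This is again a contradiction.
\end{proof}

\subsection{Volumes of nanotubes}
For $m+n=6$, define
\begin{equation}\label{eq_sigma}
\sigma(m,n)=\min_{a\geq0}\Big(\Psi(0,ma,6a)+\Psi(0,na,6a)+\frac{\pi a}2\Big).
\end{equation}
The expression in parentheses has derivative $-\pi$ at $a=0$, and it is at least $\pi a/2$. Hence the minimum is attained at some $a>0$.

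\begin{Prop}\label{prop_slope}
A nanotube of type $(m,n)$ with $m+n=6$ has volume $\sigma(m,n)F+O(1)$.
\end{Prop}

\begin{proof}
We may assume that $F$ is large, so that Proposition~\ref{prop_tubes} applies. Fix the minimizer $a$ in \eqref{eq_sigma}. Let $x$ and $x'$ be the vectors \eqref{eq_x} associated with $(0,ma,6a)$ and $(0,na,6a)$. Differentiating in $a$, we obtain
\begin{equation}\label{eq_flux}
mx_2+6x_3+nx_2'+6x_3'=2,\qquad\text{and hence}\qquad \sigma(m,n)=V(x)+V(x').
\end{equation}

The function $L(ie_1+je_2)=ni-mj$ descends to $C(m,n)$. It takes each value in $g\mathbb Z$ at exactly $g=\gcd(m,n)$ vertices. We arrange that $L$ increases away from the cap containing $f$, using the half-turn of the cylinder if necessary.

Every triangle of the cylinder has one of the forms
\[
(v+e_2,\ v,\ v+e_1)\qquad\text{or}\qquad(v-e_1,\ v,\ v-e_2).
\]
Up to a common constant, the values of $L$ on these are $(0,m,6)$ and $(0,n,6)$. Give the first kind the weights $x$ and the second kind the weights $x'$. Give the triangles of the caps the weights $(\frac13,\frac13,\frac13)$.

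Consider a level of $L$ inside the segment, and let $Z$ be the set of vertices beyond it, including the far cap. Among the triangles of the first kind that cross this level, $m$ have two vertices in $Z$ and $n$ have one. For the second kind, these numbers are exchanged. Therefore $t_1(Z)=6$ and $s(Z)=2$. By \eqref{eq_flux}, the crossing triangles place total weight $2$ on $Z$.

\emph{Upper bound.} Let $h$ be equal to $1$ on the cap containing $f$ and on a bounded neighborhood of it. Let it increase as $aL+\mathrm{const}$ along the rest of the segment, and be constant on the far cap. Its range has length $aF+O(1)$, and there are $F+O(1)$ triangles of each kind. By \eqref{eq_layers}, $\cF(h)=\sigma(m,n)F+O(1)$. The error term in Proposition~\ref{prop_var}(2) is bounded by a convergent geometric series, so $\vol(P)\leq\sigma(m,n)F+O(1)$.

\emph{Lower bound.} Let $r(v)$ be $d(v)-4$ minus the total weight placed on $v$ by all triangles of $K$. For a disc $U$, let $y(U)$ be the weight placed on $U$ by all triangles crossing it. Then
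\begin{equation}\label{eq_residual}
y(U)=s(U)-r(U),\qquad\text{where } r(U)=\sum_{v\in U}r(v).
\end{equation}
A vertex inside the segment receives each entry of $x$ and of $x'$ once, so $r$ vanishes there.

Cut off the two ends of $K$ along levels of $L$. This gives connected sets $Z_0$ and $Z_1$, with $O(1)$ vertices, which together contain the support of $r$. We choose them so that $Z_0$ contains $f$ and its neighbors. The computation above gives $r(Z_1)=0$. Since $K$ has $2F-4$ triangles and $\sum_v(d(v)-4)=2F-12$, we get $r(Z_0)=-8$.

Let $\varepsilon>0$ be the smallest weight. Choose an integer $R=O(1)$ with $R\varepsilon\geq\sum_v|r(v)|$. Let $\cG$ consist of the triangles at distance greater than $R$ from $Z_0\cup Z_1$, with the weights defined above. We check \eqref{eq_hall} for any disc $U$ crossed by a triangle of $\cG$.

Suppose first that some crossing triangle meets $Z_0\cup Z_1$. Then the chain of crossing triangles has at least $R$ members outside $\cG$. Each of them places weight at least $\varepsilon$ on $U$. By \eqref{eq_residual},
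\[
\mu(U)\leq y(U)-R\varepsilon\leq s(U).
\]
Otherwise, each $Z_i$ lies entirely in $U$ or entirely in $U^c$. Then $r(U)=-8$ if $f\in U$, and $r(U)=0$ if not. So \eqref{eq_hall} follows from $\mu(U)\leq y(U)$.

Lemma~\ref{lem_discs} and \eqref{eq_flux} now give $\vol(P)\geq\sigma(m,n)F-O(1)$.
\end{proof}

\subsection{Proof of the main theorem}
It remains to order the growth rates.

\begin{Lemma}\label{lem_order}
We have
\[
\sigma(5,0)<\sigma(3,3)<\sigma(4,2)<\sigma(5,1)<\min\{1,\sigma(6,0)\}.
\]
\end{Lemma}

\begin{proof}
For fixed $a>0$, the function $m\mapsto\Psi(0,ma,6a)+\Psi(0,(6-m)a,6a)$ is strictly convex and symmetric about $m=3$. Since the minimum in \eqref{eq_sigma} is attained at a positive $a$, it follows that
\[
\sigma(3,3)<\sigma(4,2)<\sigma(5,1)<\sigma(6,0).
\]

Next, insert $x=(\frac{13}{18},\frac4{18},\frac1{18})$ in \eqref{eq_psi}. As $3x_2+6x_3=1$, we have $2\Psi(0,3a,6a)+\pi a/2\geq2V(x)$ for all $a$. Here $V(x)=0.450\ldots$, so $\sigma(3,3)\geq0.9>\sigma(5,0)$.

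Finally, take $a=\frac14$ in \eqref{eq_sigma} for the type $(5,1)$. From \eqref{eq_psi} and \eqref{eq_x},
\[
\Psi\big(0,\tfrac14,\tfrac32\big)=0.383\ldots,\qquad \Psi\big(0,\tfrac54,\tfrac32\big)=0.179\ldots
\]
Adding $\pi/8=0.392\ldots$ gives $\sigma(5,1)<0.96$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $N$ be large, and recall that $N=2F-4$. By (F2) and Proposition~\ref{prop_tubes}(2), the nanotubes of types $(5,0)$, $(3,3)$ and $(4,2)$ exist exactly when $N\equiv0\pmod{10}$, $N\equiv2\pmod6$ and $N\equiv0\pmod4$, respectively. The one of type $(5,1)$ always exists. Each is unique, and its volume is $\sigma(m,n)F+O(1)$ by \eqref{eq_50} and Proposition~\ref{prop_slope}.

Any other fullerene either has no waist or is a nanotube of type $(6,0)$. By Propositions~\ref{prop_wide} and~\ref{prop_slope}, its volume is at least $\min\{1,\sigma(6,0)\}F-C$. For large $N$, Lemma~\ref{lem_order} shows that the first available type in the table has strictly smaller volume than every other fullerene with $N$ vertices.
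\end{proof}

\section{Applications}\label{sec_app}

The proof separates the minimizer from its competitors by an amount proportional to $N$.

\begin{Cor}
There is $c>0$ with the following property. For large even $N$, every fullerene with $N$ vertices, other than the one in Theorem~\ref{thm_main}, has volume exceeding the minimum by at least $cN$.
\end{Cor}

\begin{proof}
Any $c$ smaller than half of the least gap in Lemma~\ref{lem_order} will do.
\end{proof}

We also obtain the bottom of the spectrum of normalized volumes, in the sense of \cite{EV2}, for the class of fullerenes.

\begin{Cor}
Consider the limits of $\vol(P)/N$ along sequences of fullerenes with $N\to\infty$. The four smallest such limits are
\[
\tfrac12\sigma(5,0)<\tfrac12\sigma(3,3)<\tfrac12\sigma(4,2)<\tfrac12\sigma(5,1).
\]
A sequence has one of these limits if and only if all but finitely many of its terms are nanotubes of the corresponding type.
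\end{Cor}

\begin{proof}
Outside these four families, $\liminf\vol(P)/N\geq\frac12\min\{1,\sigma(6,0)\}$. The statement now follows from \eqref{eq_50}, Proposition~\ref{prop_slope} and Lemma~\ref{lem_order}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} I.~Agol, P.~Storm and W.~Thurston, \emph{Lower bounds on volumes of hyperbolic Haken 3-manifolds}, with an appendix by N.~Dunfield, J. Amer. Math. Soc. 20 (2007).

\bibitem{And1} E.~M. Andreev, \emph{On convex polyhedra in Lobachevskii spaces}, Mat. Sb. 81 (1970).

\bibitem{And2} E.~M. Andreev, \emph{Intersection of plane boundaries of a polytope with acute angles}, Mat. Zametki 8 (1970).

\bibitem{Atk} C.~Atkinson, \emph{Volume estimates for equiangular hyperbolic Coxeter polyhedra}, Algebr. Geom. Topol. 9 (2009).

\bibitem{BS} A.~Bobenko and B.~Springborn, \emph{Variational principles for circle patterns and Koebe's theorem}, Trans. Amer. Math. Soc. 356 (2004).

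\bibitem{BE} V.~Buchstaber and N.~Erokhovets, \emph{Fullerenes, polytopes and toric topology}, arXiv:1609.02949.

\bibitem{CdV} Y.~Colin de Verdi\`ere, \emph{Un principe variationnel pour les empilements de cercles}, Invent. Math. 104 (1991).

\bibitem{DV} A.~Dobrynin and A.~Vesnin, \emph{On the Wiener complexity and the Wiener index of fullerene graphs}, Mathematics 7 (2019).

\bibitem{EV1} A.~Egorov and A.~Vesnin, \emph{On correlation of hyperbolic volumes of fullerenes with their properties}, arXiv:2011.02711.

\bibitem{EV2} A.~Egorov and A.~Vesnin, \emph{Spectra of normalized volumes of right-angled hyperbolic polyhedra}, arXiv:2605.18558.

\bibitem{Ino} T.~Inoue, \emph{Organizing volumes of right-angled hyperbolic polyhedra}, Algebr. Geom. Topol. 8 (2008), 1523--1565.

\bibitem{KS} F.~Kardo\v s and R.~\v Skrekovski, \emph{Cyclic edge-cuts in fullerene graphs}, J. Math. Chem. 44 (2008).

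\bibitem{Kel} R.~Kellerhals, \emph{On the volume of hyperbolic polyhedra}, Math. Ann. 285 (1989).

\bibitem{KM} K.~Kutnar and D.~Maru\v si\v c, \emph{On cyclic edge-connectivity of fullerenes}, Discrete Appl. Math. 156 (2008).

\bibitem{Pog} A.~V. Pogorelov, \emph{A regular partition of Lobachevskian space}, Mat. Zametki 1 (1967).

\bibitem{Thu} W.~Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1978--1981.

\end{thebibliography}

\end{document}
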